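# Random Burnside groups are infinite at every density below one half

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kharlampovich and Miasnikov proved that a free Burnside group of large odd exponent stays infinite after adding a fixed number of random relators from a large sphere, or random words at a small positive density. We prove both statements at every density below 1/2, for all sufficiently large odd exponents. The bound 1/2 is optimal in the sense made precise below. The same method answers a question of Gruber and Mackay on the triangular model.

## 1. Introduction

Let $B=B(m,M)$ be the free Burnside group of rank $m\ge2$ and exponent $M$. Let $|\cdot|_B$ be its word length and $\Sigma(\ell)$ its sphere of radius $\ell$. Put $q=2m-1$. If $Z_t$ is the number of reduced words of length $t$ that are trivial in $B$, the cogrowth exponent is
$$\eta=\eta(m,M)=\limsup_{t\to\infty}\tfrac1t\log_q Z_t\ \ge\ \tfrac12 .$$
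We say that a quotient of $B$ is *$R$-faithful* if it kills no $b\ne1$ with $|b|_B\le R$. *With overwhelming probability* means with probability at least $1-e^{-a\ell}$, for some $a>0$ and all large $\ell$.

### 1.1. Previous results

The best results known to us are the following.

1. **Sphere model.** Kharlampovich and Miasnikov [KM, Theorem 1.1] fix $m$, $k$ and an odd $M\ge M_0(m,k)$. They prove that the quotient of $B$ by $k$ independent uniform elements of $\Sigma(\ell)$ is infinite and $\kappa\ell$-faithful with overwhelming probability. Their constant $\kappa$ is less than $1/4$.

2. **Gromov's model.** Here one adds $\lfloor q^{d\ell}\rfloor$ independent uniform cyclically reduced words of length $\ell$. By [KM, Theorem 8.1], the same conclusions hold for $d$ below a small constant, which is less than $1/32$. For $d>1-\eta$ the quotient is trivial, by [KM, Proposition 8.4], following Ollivier [Ol]. Kharlampovich and Miasnikov ask whether it is infinite for every $d<1-\eta$. They also leave open whether, for each $d<1/2$, it is infinite for all large odd $M$.

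3. **Triangular model.** Here one adds $\lfloor q^{3d}\rfloor$ independent uniform cyclically reduced words of length 3, and $m\to\infty$. Gruber and Mackay [GM] prove infiniteness for $d<(11-\sqrt{41})/12\approx0.383$ and large $M$. Their Question 1.6 asks for every $d<1/2$.

### 1.2. New results

**Theorem A (sphere model).** Let $0\le d<1/2$ and $0<\kappa<1-2d$. There is $M_0=M_0(d,\kappa)$ such that the following holds for all $m\ge2$ and all odd $M\ge M_0$. If $1\le K(\ell)\le|\Sigma(\ell)|^d$, then the quotient of $B$ by $K(\ell)$ independent uniform elements of $\Sigma(\ell)$ is infinite and $\kappa\ell$-faithful with overwhelming probability.

Conversely, for such $m$ and $M$, suppose $K(\ell)\ge|\Sigma(\ell)|^{d'}$ with $d'>1/2$. Then for every $\kappa'>0$, the probability that the quotient is $\kappa'\ell$-faithful tends to $0$.

Thus the fixed number of relators in the main theorem of [KM] is replaced by an exponential number, with the optimal exponent. Even for a fixed number $k$ of relators the theorem is stronger. The threshold $M_0$ no longer depends on $m$ or $k$, and $\kappa$ can be arbitrarily close to the obvious upper bound $1$.

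**Theorem B (Gromov's model).** For every $\varepsilon>0$ there is $M_0=M_0(\varepsilon)$ such that the following holds for all $m\ge2$ and all odd $M\ge M_0$. At every density
$$0\le d\le 1-\eta(m,M)-\varepsilon,$$
the random quotient of $B$ is infinite and $(2(1-\eta-d)-\varepsilon)\ell$-faithful with overwhelming probability.

Adian's estimates [Ad82] give $\eta(m,M)\to1/2$ as odd $M\to\infty$; see [KM, §§8.2, 8.4]. We use this fact only for the next statement.

**Corollary.** For all $m\ge2$ and $d<1/2$, and all sufficiently large odd $M$, the random quotient of $B(m,M)$ at density $d$ in Gromov's model is infinite with overwhelming probability.

**Theorem C (triangular model).** For every $d_0<1/2$ there is $M_0$ such that for every integer $M\ge M_0$, odd or even, and every $0<d\le d_0$, the random triangular quotient of $B(m,M)$ at density $d$ is infinite with probability tending to $1$ as $m\to\infty$.

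The Corollary settles the second question of [KM] mentioned above, and Theorem C answers [GM, Question 1.6]. We do not completely settle the first question of [KM]. For a fixed $M$, an interval of densities just below $1-\eta$ remains undecided. By Theorem B its length tends to $0$ as $M\to\infty$, uniformly in $m$. We give no explicit value of $M_0$.

### 1.3. Method and credit

As in [KM], we add the random relators to an intermediate hyperbolic approximation of $B$. As in [CG, GM], we then show that the resulting group has uniformly bounded geometric invariants, and apply the periodic quotient theory of Delzant–Gromov and Coulon [DG, Co14].

Near density $1/2$ the relators satisfy no small cancellation condition. We replace that condition by an algebraic one, *sparsity*. Sparsity lets us lift finite systems of equations from the quotient, with a bound on lengths that does not depend on the system (Lemma 5.1).

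For random quotients of free groups, solutions of equations were lifted by Kharlampovich–Sklinos [KS] and Massalha [Ma]. Our lifts come from a noncommutative version of Brooks's counting functions. Ordering relators by multiplicity, and measuring length by improbability, are ideas from [Ol]. Counting conjugators by means of cyclic centralizers comes from [KM].

## 2. Hyperbolic approximations

Hyperbolicity is meant in the four-point sense. Actions in this section are isometric, proper and cocompact, on proper geodesic spaces. Write
$$[g]=\inf_x d(x,gx),\qquad \tau(g)=\lim_k d(x,g^kx)/k .$$
Let $\operatorname{inj}$ be the infimum of $\tau(g)$ over elements of infinite order.

The following facts about a $\delta$-hyperbolic space are standard [BH, CDP, Co14]. Throughout, $c$ is a sufficiently large absolute constant.

- **(H1)** $\tau(g)\le[g]\le\tau(g)+32\delta$. A finite group has an orbit of diameter at most $c\delta$.
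- **(H2)** If $g$ moves $x$ and $y$ by at most $r$, it moves every point of $[x,y]$ by at most $r+c\delta$.
- **(H3)** $d(x,g^2x)\le d(x,gx)+\tau(g)+2\delta$. Hence $d(x,g^{2^i}x)\le d(x,gx)+2^i\tau(g)+2i\delta$.
- **(H4)** If $\delta,k\ge1$, a geodesic lies within $c\delta(1+\log k)$ of any path of length at most $k$ with the same endpoints.

### 2.1. Admissible groups and controlled actions

Let $M\ge1$ be odd. A group is *$M$-admissible* if it is hyperbolic and not cyclic, its virtually cyclic subgroups (including the finite ones) are cyclic, and its finite subgroups have order dividing $M$. Such a group is infinite and nonabelian.

**Lemma 2.1.** (a) In an $M$-admissible group, the centralizer of each nontrivial element is cyclic and malnormal.

(b) A noncyclic hyperbolic group is $M$-admissible if each nontrivial element of finite order lies in a malnormal cyclic subgroup of order dividing $M$.

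*Proof.* (a) Let $Z$ be the centralizer of $g\neq1$. If $g$ has infinite order, $Z$ is virtually cyclic. If $g$ has finite order, $Z$ is a torsion group, since $\mathbb Z\times\langle g\rangle$ is not cyclic. Torsion subgroups of hyperbolic groups are finite. So $Z$ is cyclic in both cases, and it follows that $Z$ is the centralizer of each of its nontrivial elements.

If $hZh^{-1}\cap Z\ne1$, then $h$ normalizes $Z$, so a nonzero power of $h$ centralizes $Z$ and lies in it. Then $\langle h,Z\rangle$ is virtually cyclic, hence cyclic, and $h\in Z$.

(b) Each of the given subgroups is the centralizer of each of its nontrivial elements. In a finite subgroup $F\ne1$, the centralizers are therefore cyclic and malnormal, and they partition $F\setminus\{1\}$. The conjugates of one of them, $Z$, cover $|F|-|F|/|Z|\ge|F|/2$ nontrivial elements. So there is only one conjugacy class of them, which forces $Z=F$.

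An infinite virtually cyclic subgroup has no involutions, so it is finite-by-$\mathbb Z$. Elements of the finite kernel have infinite centralizers, so this kernel is trivial. ∎

For an action of an admissible group, let $A(r)$ be the supremum of $d(x,y)$ over pairs $x,y$ for which there are two noncommuting elements, each moving both $x$ and $y$ by at most $r$. This is the invariant $A(G,X,r)$ of [Co18]. It satisfies a standard Margulis-type estimate:

- **(H5)** $A(r)\le A(c\delta)+c(r+\delta)$.

Indeed, let $u,v$ be two such elements. On the part of $[x,y]$ farther than $O(r+\delta)$ from the ends, they act as translations up to $O(\delta)$. So $w=[u,v]$, $uwu^{-1}$ and $vwv^{-1}$ move this middle part by at most $c\delta$. If it were longer than $A(c\delta)$, these three elements would commute. Lemma 2.1(a) would then put $u$ and $v$ in the cyclic centralizer of $w$.

Call the action *$D$-controlled*, where $D\ge1$, if the space is $D$-hyperbolic and $A(r)\le D(r+1)$ for all $r\ge0$. The definition and the quasi-isometry invariance of hyperbolicity give:

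- **(H6)** Multiplying the metric by a factor at most $1$ preserves $D$-control. Suppose two actions have $C$-dense orbits that are equivariantly $(C,C)$-quasi-isometric, and one is $D$-controlled. Then the other is $D'(C,D)$-controlled, and the values of $\operatorname{inj}$ differ by a factor at most $C$.

A *weighted word metric* is given by a finite symmetric generating set with symmetric weights in $(0,1]$. We apply the terminology above to its metric Cayley graph. The notation $(G,S)$ refers to the unweighted word metric, with $S$ finite and symmetric and $1\in S$.

A free group with its standard metric is $3$-controlled, because the axes of noncommuting elements $u,v$ overlap in length at most $[u]+[v]$.

### 2.2. Killing short powers

Let an $M$-admissible group $G$ act on a $\delta$-hyperbolic space $X$. Let $P$ be the set of elements $h$ of infinite order that are not proper powers and satisfy $[h]\le1000\delta$. Let $Y_h$ be the cylinder of $h$, an $h$-invariant $O(\delta)$-neighbourhood of the geodesics joining its fixed points at infinity.

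Form $\dot X$ by attaching a hyperbolic cone of radius $\rho$ along each $Y_h$, $h\in P$. Put
$$N=\langle h^M:h\in P\rangle,\qquad G'=G/N,\qquad X'=\dot X/N .$$

**Theorem 2.2 (Delzant–Gromov [DG]; Coulon [Co14, §§6–7.1]).** There are absolute positive constants $\delta_0,\Delta_0,\rho,D_0,c_0$ with the following property. Suppose that $M\ge100$ is odd and
$$\delta\le\delta_0,\qquad A(c\delta)\le\Delta_0,\qquad M\operatorname{inj}(G,X)\ge10\pi\sinh\rho .$$
Then $G'$ is $M$-admissible. Its action on $X'$ is proper, cocompact and $D_0$-controlled, with $\operatorname{inj}(G',X')\ge c_0\delta$. Every nontrivial element of $N$ moves every point of $X$ by at least $1$.

This collects the small cancellation theorem and the estimates for the quotient that are combined in the induction step of [Co14]. The parameters $\Delta(\mathcal Q)$ and $A(G,X)$ used there are at most $A(c\delta)$. Conversely $A(c\delta)\le A(G,X)+O(\delta)$, so the bound proved there for $A(G',X')$, together with (H5), gives the stated control.

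We also use the description of the cone-off metric in [Co14, §§4–5]. Every point of $\dot X$ is within $\rho$ of $X$. The $\dot X$-distance between points of $X$ is the infimum of the lengths of chains with two kinds of steps:

- a step in $X$, with its usual length;
- a step between two points of some $Y_h$, of length $\mu(t)$, where $t$ is their distance in the path metric of $Y_h$.

The function $\mu$ depends only on $\rho$. It is concave and nondecreasing, and $0<\mu(t)\le\min(t,2\rho)$ for $t>0$.

We need control of the size of balls along the induction. For this purpose we return to a Cayley graph after each step.

**Proposition 2.3.** There is an absolute constant $D_*$, and for each $D$ there are an integer $\Lambda(D)\ge3$ and constants $C(D),\iota(D)>0$, with the following property. Let $M\ge100$ be odd. Let $(G,S)$ be $M$-admissible and $D$-controlled, with $M\operatorname{inj}\ge C(D)$. Then there are a quotient $G'$ of $G$ by some $M$th powers and a generating set $S'$ of $G'$ such that:

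1. $(G',S')$ is $M$-admissible and $D_*$-controlled, with $\operatorname{inj}\ge\iota(D)$;
2. $S'$ contains the image of $S^\Lambda$, and $|S'|\le|S|^\Lambda+M|S|^{\Lambda-1}$;
3. $S$ embeds in $G'$, and its elements have order dividing $M$ in $G'$.

*Proof.* Let $X$ be the Cayley graph with edges of length $1/\Lambda$, and take $\delta=D/\Lambda$. Theorem 2.2 applies if $\Lambda$ is large in terms of $D$ and $C(D)=10\pi\Lambda\sinh\rho$.

Assertion 3 follows. Indeed, elements of $S^2$ have $X$-length less than $1$, and by (H1) each element of infinite order in $S$ is a power of an element of $P$.

Let $P_1$ be the set of $h\in P$ such that $Y_h$ passes within one edge of the identity. These elements have $S$-length $O(D)$, so $P_1\subset S^{\Lambda-1}$ if $\Lambda$ is large. Let $S'$ be the image of
$$S^\Lambda\cup\bigcup_{h\in P_1}\langle h\rangle .$$
This gives assertion 2. By (H6), assertion 1 follows once the orbit map $(G',S')\to X'$ is shown to be a quasi-isometry with absolute constants. Its image is $(\rho+1)$-dense, and elements of $S'$ move the base point by at most $2\rho+2$.

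For the reverse inequality, assign to each point of $X$ a nearest vertex. Points at $X$-distance $t$ give vertices at $S'$-distance at most $t+2$.

Two points of one cylinder $Y_h$ give vertices $x,x'$ at $S'$-distance at most $2$. Indeed $x^{-1}hx\in P_1$, and $x'$ is within $O(\delta)$ of the orbit $\langle h\rangle x$. This last distance is at most $1$ when $\Lambda$ is large.

Now take a chain of length $R$ and put $R'=R/\mu(1)$. It has at most $R'$ steps through cones with $t>1$. By concavity of $\mu$, its other steps have total $X$-length at most $R'$. Its endpoints are therefore at $S'$-distance at most $2R'+R'+2(R'+1)=5R'+2$. ∎

**Corollary 2.4.** Given $D$ and $\iota>0$, the following holds for all sufficiently large odd $M$. If $(G,S)$ is $M$-admissible and $D$-controlled with $\operatorname{inj}\ge\iota$, then $G/G^M$ is infinite and $S$ embeds in it.

*Proof.* Iterate Proposition 2.3. Every element eventually belongs to the generating set, so the direct limit is $G/G^M$. The set $S$ embeds at every stage. A finite limit would be finitely presented, and so would equal one of the stages. But all stages are infinite. ∎

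**Corollary 2.5.** There are absolute constants $D_*,\Lambda,\iota_*>0$ such that the following holds for all sufficiently large odd $M$ and all $m\ge2$. Put $H=\log(2m+1)$, and let $j=\lceil\log M\rceil\Lambda^i$ with $i\ge1$. Then $F_m\to B$ factors through an $M$-admissible quotient $G$ of $F_m$ with a generating set $S$ such that:

- $(G,S)$ is $D_*$-controlled and $\operatorname{inj}\ge\iota_*$;
- $S$ contains the images of all words of length at most $j$;
- $|S|\le e^{2Hj}$.

*Proof.* Start from $F_m$ and its ball $S_0$ of radius $j_0=\lceil\log M\rceil$. This pair has $\operatorname{inj}=1/j_0$. By (H6) it is $D_*$-controlled, after enlarging $D_*$. For large $M$ we can therefore iterate Proposition 2.3 with $D=D_*$.

Put $N_0=e^{Hj_0}\ge M$ and $N_{i+1}=2N_i^\Lambda$. Inductively $|S_i|\le N_i$. Since $2N_{i+1}\le(2N_i)^\Lambda$, we get $\log N_i\le\Lambda^i\log(2N_0)\le2Hj$. ∎

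## 3. Sparse relators

In a group with a length function, a *code* is a finite list $(a_1,\dots,a_p;b_1,\dots,b_{p'})$ such that each $b_k$ satisfies
$$b_k^{-1}a_ib_k=a_{i'}\quad\text{for some }i,i'\text{ with }a_i\ne1 .$$
Its *cost* is $\sum|a_i|$. The entries $b_k$ cost nothing.

**Definition 3.1.** A nonempty finite family $(r_j)$ of elements of length at most $L$ is *$(\sigma,T,L)$-sparse* if the following holds. Take any code with at most $T$ entries, all of length at most $TL$. Take any set $J$ of at most $T$ indices such that each $r_j$, $j\in J$, is a product of at most $T$ entries and their inverses. Then the cost of the code is at least
$$\tfrac12\sum_{j\in J}|r_j|+\sigma L|J| .$$

Our main deterministic result is the following. Its constant does not depend on $M$ or on the number of relators.

**Theorem 3.2.** For all $D\ge1$ and $\theta>0$ there is an integer $T=T(D,\theta)$ with the following property. Let $M\ge1$ be odd, and let $G$ be $M$-admissible with a $D$-controlled weighted word metric. Let $(r_j)$ be $(\sigma,T,L)$-sparse, with $\sigma\ge\theta$ and $L\ge T$. Put $\bar G=G/\langle\!\langle r_j\rangle\!\rangle$, and let $\bar U$ be the image of $U=\{g:|g|\le3L\}$. Then:

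1. $(\bar G,\bar U)$ is $M$-admissible and $T$-controlled;
2. $\operatorname{inj}(\bar G,\bar U)\ge T^{-1}\min\{1,\operatorname{inj}(G)/L\}$;
3. no $g\ne1$ with $|g|\le(2\sigma-\theta)L$ is killed in $\bar G$.

The proof occupies the rest of this section and Sections 4 and 5. Suppose that the theorem fails for some $D$ and $\theta$. For each $n$ choose a counterexample $G_n,M_n,L_n,\sigma_n,(r_{n,j})$ with $T=n$. A code consisting of one relator shows that $\sigma_n\le1/2$.

Fix a nonprincipal ultrafilter. Limits and the phrase "almost all $n$" refer to it. Put $\sigma=\lim\sigma_n\in[\theta,1/2]$. We will prove the three conclusions for almost all $n$, with a constant independent of $n$ in place of $T$. This is a contradiction.

Let $\Gamma$ be the group of sequences $g=(g_n)$ with $|g_n|/L_n$ bounded, modulo equality for almost all $n$. Put $|g|=\lim|g_n|/L_n$. Nontrivial elements may have length zero. The ultralimit of the Cayley graphs rescaled by $1/L_n$ is a real tree with a base point $o$. The group $\Gamma$ acts transitively on it, and $|g|=d(o,go)$.

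Sequences of relators form a family $\mathcal R=(r_j)$ in $\Gamma$, indexed by the ultraproduct of the index sets, with $|r_j|\le1$. Sparsity becomes the following statement.

**(S)** If $J$ is finite and the entries of a code in $\Gamma$ generate a subgroup containing all $r_j$, $j\in J$, then the cost of the code is at least $\frac12\sum_{j\in J}|r_j|+\sigma|J|$.

Choose $t_j\in\Gamma$ such that $t_jo$ is the point nearest to $o$ on the axis or fixed set of $r_j$. Put $\hat r_j=t_j^{-1}r_jt_j$. Then
$$|r_j|=|\hat r_j|+2|t_j| .$$
Adding the $t_j$ to a code shows that (S) also holds for the family $(\hat r_j)$. In particular $|\hat r_j|\ge2\sigma$. So $\hat r_j$ is a hyperbolic isometry whose axis passes through $o$.

## 4. Retracting finitely many relators

Fix a finite set $J_1$ of indices and a countable subgroup $\Gamma_0\le\Gamma$ containing $r_j$ and $t_j$ for $j\in J_1$. Let $C_j$ be the oriented open segment from $o$ to $\hat r_jo$. For $J\subset J_1$ let $C_J$ be the *disjoint* union of the $C_j$, $j\in J$. The Lebesgue measure of a set $E$ is denoted by $|E|$.

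An *occurrence* of $x\in C_j$ in a segment $I$ is an element $g\in\Gamma_0$ that maps some neighbourhood of $x$ in $C_j$ into $I$. Its *position* is $gx\in I$. Occurrences in $C_J$ are counted separately in each component. The *trivial* occurrence of $x\in C_j$ is $g=1$ in $C_j$. For given $g$, $j$ and $I$, the points of $C_j$ for which $g$ is an occurrence in $I$ form an open interval. All sets and functions below are therefore Borel.

Call a Borel set $E\subset C_J$ *independent* if every occurrence of a point of $E$ with position in $E$ is trivial.

**Lemma 4.1.** If $E$ is independent and $f\ge0$ is a Borel function on a segment $I$, then
$$\int_E\ \sum_{g\text{ occurrence of }x\text{ in }I}f(gx)\,dx\le\int_I f .$$

*Proof.* Suppose that occurrences $g$ of $x\in E$ and $g'$ of $x'\in E$ have the same position in $I$. Then $g'^{-1}g$ is an occurrence of $x$ with position $x'$, so $x=x'$ and $g=g'$. Thus the countably many partial isometries $x\mapsto gx$ from $E$ to $I$ have disjoint images. ∎

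Any ordering of $J$ orders $C_J$ by concatenation. Call $x\in C_J$ *redundant* if it has a nontrivial occurrence in $C_J$ at a position $\le x$. The set $E_J$ of nonredundant points is independent.

Call $x\in C_J$ *free for $J$* if it has no nontrivial occurrence in $C_J$. Free points belong to $E_J$.

**Lemma 4.2.** For every ordering of $J$,
$$|E_J|-|C_J\setminus E_J|\ge2\sigma|J|. \tag{1}$$
The set of points free for $J$ has measure at least $2\sigma|J|$.

*Proof.* Consider closed intervals $I\subset C_J$ of two types:

- (a) some $g\in\Gamma_0$ maps $I$ to an interval of $C_J$ lying entirely before $I$;
- (b) some $g\in\Gamma_0\setminus\{1\}$ fixes $I$ pointwise.

Every redundant point is interior to such an interval, unless it is the centre of a local reflection by an element of $\Gamma_0$. There are only countably many such centres. Both types pass to subintervals. Given $\xi>0$, we can therefore choose finitely many such intervals $I_i$, with disjoint interiors and total length at least $|C_J\setminus E_J|-\xi$. Let $g_i$ be the corresponding elements.

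Choose a finite set $Z$ of cut points that contains the endpoints of all $C_j$ and $I_i$, and satisfies $g_i(Z\cap I_i)\subset Z$ for all $i$. To obtain it, process the intervals of type (a) from last to first, adding the required images. Each step adds points only before the interval being processed.

For $z\in Z$ choose $k_z\in\Gamma$ with $k_zo=z$, taking $1$ and $\hat r_j$ at the two ends of $C_j$. Label the piece between consecutive cut points $z,z'$ by $k_z^{-1}k_{z'}$. The label has the same length as the piece, and $\hat r_j$ is the product of the labels along $C_j$.

For $z\in Z\cap I_i$ put $a_{i,z}=k_{g_iz}^{-1}g_ik_z$. This element has length zero. For a piece $[z,z']\subset I_i$ we have
$$k_z^{-1}k_{z'}=a_{i,z}^{-1}\,\bigl(k_{g_iz}^{-1}k_{g_iz'}\bigr)\,a_{i,z'} .$$
In type (a), the middle factor or its inverse is a product of earlier labels. In type (b), the equation says that the label conjugates $a_{i,z}\neq1$ to $a_{i,z'}$.

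Form a code as follows. Its $a$-entries are the elements $a_{i,z}$ and the labels of the pieces not contained in any $I_i$. Its $b$-entries are the labels of pieces in intervals of type (b). By induction along $C_J$, it generates all labels, and hence all $\hat r_j$, $j\in J$. Its cost is at most $|E_J|+\xi$. So (S) gives $|E_J|\ge\frac12|C_J|+\sigma|J|$, which is (1).

A point of $E_J$ that is not free has an occurrence with position in $C_J\setminus E_J$. By Lemma 4.1, such points have measure at most $|C_J\setminus E_J|$. This proves the last assertion. ∎

A *word* over $\Gamma$ is a finite sequence $u_1,\dots,u_p$ of elements, called its letters. Its *value* is their product and its *length* is $\sum|u_i|$. Its *sides* are the segments $[u_1\cdots u_{i-1}o,\ u_1\cdots u_io]$.

An *insertion* replaces a letter $u$ by three letters $u',v,u''$, where
$$u=u'u'',\qquad |u|=|u'|+|u''|,\qquad |u'|,|u''|>0,$$
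and $v=wr^{\pm1}w^{-1}$ with $r\in\mathcal R$, $|w|\le1$ and $|v|\le1$.

**Proposition 4.3.** Take finitely many words with values in $\Gamma_0$ and total length $\lambda$. There is an endomorphism $\pi$ of $\Gamma_0$ such that:

1. $\pi$ kills every $r_j$, $j\in J_1$, and induces the identity modulo their normal closure;
2. at most $\lambda/(2\sigma)$ insertions in total turn each given word, of value $g$, into a word of value $\pi(g)$.

*Proof.* Let $t=|J_1|$. We eliminate one index at each step $s=1,\dots,t$, and name the indices so that $s$ is eliminated at step $s$. Thus $J_s=\{s,\dots,t\}$ is the set remaining before that step.

**Choice of a point.** For $y\in C_{J_1}$, let $f_s(y)$ be the number of occurrences of $y$ in the sides of the current words. Choose a countable $\Gamma_0$-invariant subset $V$ of the tree that contains $o$ and all endpoints of sides, and is closed under taking centres of tripods.

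The points free for $J_s$ form an independent set of positive measure. By Lemma 4.1, almost every free point has finitely many occurrences in each segment with endpoints in $V$.

Let $\nu_s$ be the essential infimum of the integer-valued function $f_s$ on the free points. Choose a free point $x\notin V$ with the finiteness property just stated and with $f_s(x)=\nu_s$. Give the name $s$ to the index of its component.

**The endomorphism.** For $a,b\in V$, list the occurrences $g_1,\dots,g_k$ of $x$ in $[a,b]$ in the order of their positions. These positions are distinct because $x$ is free. Let $\epsilon_i=1$ if $g_i$ respects the orientations, and $\epsilon_i=-1$ otherwise. Put
$$\chi(a,b)=\prod_{i=1}^k g_i\hat r_s^{-\epsilon_i}g_i^{-1} .$$
Then $\chi(b,a)=\chi(a,b)^{-1}$, and $\chi(ga,gb)=g\chi(a,b)g^{-1}$ for $g\in\Gamma_0$. No position belongs to $V$. Splitting segments at the centre of a tripod therefore gives
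$$\chi(a,b)\chi(b,e)=\chi(a,e)\qquad(a,b,e\in V).$$
It follows that
$$\pi_s(g)=\chi(o,go)\,g$$
is an endomorphism of $\Gamma_0$. Since $x$ is free for $J_s$, it kills $\hat r_s$ and fixes $\hat r_j$ for $j>s$. Hence $\pi=\pi_t\circ\dots\circ\pi_1$ will satisfy assertion 1.

**The insertions.** For each occurrence $g$ of $x$ in a side, with sign $\epsilon$, choose $k\in\Gamma$ with $ko=gx$. Split the corresponding letter so that the prefix of the word ending there has value $k$. At that place insert
$$v=k^{-1}g\hat r_s^{-\epsilon}g^{-1}k .$$
We have $|v|=|\hat r_s|\le1$, since $x$ is on the axis. The element $w=k^{-1}gt_s^{-1}$ has length at most $|\hat r_s|+|t_s|\le1$. So this is an insertion.

Make these $\nu_s$ insertions simultaneously. The value of a word is then multiplied on the left by the product of the values of $\chi$ on its sides. Thus a value $g$ becomes $\pi_s(g)$.

The new sides are $\Gamma_0$-translates of the pieces of the old sides, together with $\nu_s$ translates of
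$$[x,\hat r_sx]=[x,\hat r_so]\cup\hat r_s[o,x].$$
Let $e_s(y)$ be the number of occurrences of $y$ in $C_s$. With the convention $0\cdot\infty=0$, outside a countable set we have
$$f_{s+1}=f_s+\nu_se_s. \tag{2}$$

**Counting the insertions.** A point $y$ free for $J_{s+1}$ either is free for $J_s$ or has $e_s(y)\ge1$. So (2) gives
$$\nu_1\le\nu_2\le\dots\le\nu_t .$$

Order $C=C_{J_1}$ with $C_t$ first and $C_1$ last, and let $E$ be its nonredundant set. Then $E\cap C_{J_s}=E_{J_s}$. Let $\nu$ be the function equal to $\nu_s$ on $C_s$, and put $\nu_0=0$. Multiply (1) for $J_s$ by $\nu_s-\nu_{s-1}\ge0$ and sum over $s$. This gives
$$2\sigma\sum_s\nu_s\le\int_E\nu-\int_{C\setminus E}\nu. \tag{3}$$

We claim that for almost every $y\in E$,
$$\nu(y)\le f_1(y)+\sum\nu(gy), \tag{4}$$
where the sum is over the nontrivial occurrences of $y$ in $C$.

Let $y\in E\cap C_s$. If $y$ has a nontrivial occurrence in $C_s$, then (4) is immediate. Otherwise $y$ is free for $J_s$, because a nonredundant point has no occurrence in an earlier component. Then, almost everywhere,
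$$\nu_s\le f_s(y)=f_1(y)+\sum_{i<s}\nu_ie_i(y),$$
which is (4).

All positions in (4) lie in $C\setminus E$, since $E$ is independent. Integrating (4) and applying Lemma 4.1 to both terms gives
$$\int_E\nu\le\lambda+\int_{C\setminus E}\nu .$$
Together with (3), this yields $\sum\nu_s\le\lambda/(2\sigma)$. ∎

## 5. Proof of Theorem 3.2

### Step 1. Uniform hyperbolicity

We use the local-to-global theorem of Gromov and Papasoglu [Pa] in the following form.

*For every $C_1$ there are $k$ and $C_2$ with this property. Take a finite presentation with relators of length at most 3. If every null-homotopic word of area at most $k$ has area at most $C_1$ times its length, then every null-homotopic word has area at most $C_2$ times its length. The Cayley graph is then hyperbolic, with a constant depending only on $C_1$.*

Present $\bar G_n$ on the generators $U_n$. The relators are the words of at most three letters that are trivial in $G_n$, and the one-letter words $r_{n,j}$. For large $n$ the first family is the Rips presentation of $G_n$. It satisfies a linear isoperimetric inequality with a constant $C_0\ge1$ independent of $n$ [BH, Chapters III.H and III.Γ]. Put
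$$C_1=C_0+3(5+C_0)/\sigma ,$$
and take the corresponding $k$.

Suppose that for almost all $n$ there is a word $w_n$ with $p_n$ letters and
$$C_1p_n<\operatorname{Area}(w_n)\le k .$$
We may assume that $p_n=p$ is constant. By van Kampen's lemma, the value of $w_n$ in $G_n$ is a product of at most $k$ conjugates of elements $r_{n,j}^{\pm1}$, with conjugators of $U_n$-length at most $4k$.

The limit word over $\Gamma$ has length at most $3p$. Its value lies in the normal closure of finitely many $r_j$ in a suitable countable subgroup $\Gamma_0$. By Proposition 4.3, some $N\le3p/(2\sigma)$ insertions turn it into a word of value $1$.

For almost all $n$, the same insertions can be made in $w_n$. The new letters lie in $U_n$, since their limit lengths are less than $3$. Each insertion costs at most $10$ relators. The resulting word has $p+2N$ letters and is trivial in $G_n$. Hence
$$\operatorname{Area}(w_n)\le10N+C_0(p+2N)\le C_1p ,$$
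a contradiction.

So almost all these presentations satisfy one linear isoperimetric inequality. The pairs $(\bar G_n,\bar U_n)$ are $\bar\delta$-hyperbolic, with $\bar\delta\ge1$ independent of $n$.

### Step 2. Lifting

Write $\|\cdot\|$ for word length in $(\bar G_n,\bar U_n)$, and also for its limit. Let $\bar\Gamma$ be the group of bounded sequences in the groups $\bar G_n$, modulo equality for almost all $n$. The projection $g\mapsto\bar g$ maps $\Gamma$ onto $\bar\Gamma$ and satisfies $\|\bar g\|\le|g|+1$. Every $y\in\bar\Gamma$ has a lift of length at most $3\|y\|$.

By Step 1 and van Kampen's lemma, the kernel of this projection is the normal closure of $\mathcal R$ in $\Gamma$.

**Lemma 5.1.** Let $F$ be a finite subset of the kernel, and let $g_1,\dots,g_k\in\Gamma$ be a list, possibly with repetitions. Put $\lambda=\sum|g_i|$. On any countable subgroup containing these elements there is a homomorphism $\pi$ into $\Gamma$ such that:

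- $\pi(F)=\{1\}$, and $\overline{\pi(g)}=\bar g$ for all $g$;
- $|\pi(g_i)|\le\lambda/\sigma$ for all $i$;
- $\pi(g_i)\ne g_i$ for at most $\lambda/(2\sigma)$ indices $i$.

*Proof.* Enlarge the subgroup to a countable $\Gamma_0$ as in Section 4, in which $F$ lies in the normal closure of finitely many relators. Apply Proposition 4.3 to the one-letter words $g_i$. Each insertion adds at most $1$ to the length, and $\lambda+\lambda/(2\sigma)\le\lambda/\sigma$. ∎

We say that we *kill* $F$ and *mark* the $g_i$. The bounds do not depend on $F$.

Suppose $g$ is in the kernel and $|g|<2\sigma$. Killing and marking $g$ gives $g=\pi(g)=1$. This proves conclusion 3 for almost all $n$.

Here and below, a statement about all sequences yields a uniform statement for almost all $n$: choose a counterexample, or a worst case, for each $n$.

### Step 3. Elements of small stable length

Call $g\in G_n$ *small* if $|g|\le\sigma L_n/4$. By Step 2, distinct small elements have distinct images for almost all $n$.

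**Claim (a).** If $y=(y_n)\in\bar\Gamma$ and $\lim\tau(y_n)=0$, then $y$ is conjugate in $\bar\Gamma$ to the image of an element of length less than $\sigma/4$.

By (H3), $y^{2^i}$ has a lift $v_i$ with $|v_i|=O(i)$. Let $g$ lift $y$. Kill $g^{2^i}v_i^{-1}$ and mark $v_i$. Then $|\pi(g)^{2^i}|=O(i)$, so $\pi(g)$ has translation length $O(i2^{-i})$ on the tree. For large $i$, transitivity of the action gives a conjugate of $\pi(g)$ of length less than $\sigma/4$.

**Claim (b).** There is $a>0$ such that, for almost all $n$, every small $g\in G_n$ satisfies $\tau(\bar g)\ge a\,\tau(g)/L_n$.

Otherwise there are small elements $g_n$ of infinite order with $\lim L_n\tau(\bar g_n)/\tau(g_n)=0$. Choose a power $h_n$ of $g_n$ with
$$\sigma L_n/4\le\tau(h_n)\le\sigma L_n/2 .$$
Then $\lim\tau(\bar h_n)=0$. After conjugating as in (H1), the element $h=(h_n)$ satisfies $|h|\le\sigma/2$. Also $|h^p|\ge p\sigma/4$ for all $p\ge1$.

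By (H3), $\bar h^{2^i}$ has a lift $v_i$ of length $O(i)$. Kill $h^{2^i}v_i^{-1}$. Mark $v_i$ once, and mark $h$ exactly $k=\lfloor|v_i|/\sigma\rfloor+1$ times. The marked length is less than $2\sigma k$, so fewer than $k$ entries change. Hence $\pi(h)=h$, and
$$2^i\sigma/4\le|h^{2^i}|=|\pi(v_i)|\le2k=O(i).$$
This is false for large $i$, which proves (b).

Now let $y_n\in\bar G_n$ be any sequence with $\lim\tau(y_n)=0$. By (H1) it can be conjugated to a bounded sequence. By (a), almost every $y_n$ is conjugate to the image of a small element $g_n$.

If $y_n$ has infinite order, so does $g_n$, and (b) gives $\tau(y_n)\ge a\operatorname{inj}(G_n)/L_n$. Applied to elements nearly realizing $\operatorname{inj}(\bar G_n)$, this proves conclusion 2 when $\lim\operatorname{inj}(\bar G_n)=0$. In the other case conclusion 2 is immediate.

If $y_n$ has finite order, then (b) shows that $g_n$ has finite order. So, for almost all $n$, every torsion element of $\bar G_n$ is the image of a torsion element of $G_n$.

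### Step 4. Admissibility

For each fixed $C$, the following two statements hold for almost all $n$.

- **(i)** A torsion element of $\bar G_n$ of length at most $C$ is conjugate to the image of a small element, by a conjugator whose length is bounded independently of $n$.
- **(ii)** If $u,u'$ are small and $y^{-1}\bar uy=\bar u'$ with $\|y\|\le C$, then $y$ has a lift $g$ with $g^{-1}ug=u'$.

Statement (i) follows from Claim (a). For (ii), pass to the limit and take any lift $g$ of $y$. Kill $g^{-1}ug\,u'^{-1}$, and mark $u$ and $u'$. The marked length is less than $2\sigma$, so $\pi$ fixes $u$ and $u'$. Then $\pi(g)$ is the required lift.

Let $Z\le G_n$ be the centralizer of a nontrivial torsion element. It is finite, cyclic and malnormal. By (H1) we may conjugate it so that all its elements are small. We show that its image $\bar Z$ is malnormal.

Suppose that $y^{-1}\bar uy=\bar u'$, with $y\neq1$ and $u,u'\in Z\setminus\{1\}$. Let $1=x_0,\dots,x_k=y$ be the vertices of a geodesic. By (H2), each $x_i^{-1}\bar ux_i$ has length at most $1+c\bar\delta$.

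By (i), there are elements $y_i$ at uniformly bounded distance from $x_i$, and small elements $u_i$, with $y_i^{-1}\bar uy_i=\bar u_i$. We take $y_0=1$, $u_0=u$, $y_k=y$ and $u_k=u'$.

By (ii), each $y_i^{-1}y_{i+1}$ has a lift conjugating $u_i$ to $u_{i+1}$. The product of these lifts conjugates $u$ to $u'$, so it belongs to $Z$. Hence $y\in\bar Z$.

With Step 3, this shows that every nontrivial torsion element of $\bar G_n$ lies in a malnormal cyclic subgroup of order dividing $M_n$. Some two generators of $G_n$ have a nontrivial commutator. It has length at most $4$, so it survives in $\bar G_n$ by Step 2. By Lemma 2.1(b), $\bar G_n$ is $M_n$-admissible.

### Step 5. Control

Let $\bar A_n$ be the function $A$ for $(\bar G_n,\bar U_n)$. By (H5), it remains to show that $\lim\bar A_n(c\bar\delta)<\infty$.

Suppose not, and put $r=2c\bar\delta$. By (H2), for every integer $k\ge1$ there are $u,v,u',v',g\in\Gamma$ such that $\bar u$ and $\bar v$ do not commute, and
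$$\|\bar g\|=k,\qquad |u|,|v|,|u'|,|v'|\le3r,\qquad \bar g^{-1}\bar u\bar g=\bar u',\qquad \bar g^{-1}\bar v\bar g=\bar v' .$$
Kill these two relations, and mark $u,v,u',v'$.

The elements $\pi(u)$ and $\pi(v)$ do not commute, because their images do not. They move both $o$ and $\pi(g)o$ by at most $12r/\sigma$. Since the groups $G_n$ are $D$-controlled,
$$k-1\le|\pi(g)|\le12Dr/\sigma .$$
This is false for large $k$. So conclusion 1 holds, and Theorem 3.2 is proved. ∎

## 6. Random relators are sparse

Put $H=\log(2m+1)$ and $h_B=\lim\frac1t\log|\Sigma(t)|$. Words in this section are ordinary words in the generators of $F_m$ and their inverses. The shortlex normal forms of $B$ are closed under taking subwords, and there are $|\Sigma(t)|=e^{h_Bt+o(t)}$ of length $t$.

**Theorem 6.1.** For every $\varepsilon\in(0,1)$ there is $M_0(\varepsilon)$ such that the following holds for all $m\ge2$ and all odd $M\ge M_0$.

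Let $\mathcal L$ be a set of words closed under taking subwords. Suppose that at most $e^{2\beta t+o(t)}$ ordered pairs of words of length $t$ in $\mathcal L$ have equal values in $B$, where $\beta\ge0$.

For each $\ell$, let $W_1,\dots,W_K$ be independent, identically distributed words of $\mathcal L$ of length at most $\ell$, where $K=K(\ell)\ge1$. Suppose that
$$K\max_w\Pr(W_1=w)\le e^{-(\beta+\gamma)\ell+o(\ell)}\qquad\text{with }\gamma\ge\varepsilon H .$$
Then, with overwhelming probability, $B/\langle\!\langle W_1,\dots,W_K\rangle\!\rangle$ is infinite and kills no $b\ne1$ satisfying
$$|b|_B\le\ell\qquad\text{and}\qquad h_B|b|_B\le(2\gamma-\varepsilon H)\ell .$$

*Proof.* **Constants.** Put $\theta=\varepsilon/20$. By (H6) there is $D=D(\theta)$ with the following property. If $(G,S)$ is $D_*$-controlled and $n\ge1$, then every weighted word metric on $S^{2n}$ with weights in $[\theta/6,1]$ is $D$-controlled. Indeed, such a metric satisfies
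$$\frac\theta6\cdot\frac{|g|_S}{2n}\le|g|\le\frac{|g|_S}{2n}+1. \tag{5}$$

Let $T=T(D,\theta)$. Fix a large integer $n\ge T$ and put $R=\lfloor\theta n/40\rfloor$. By (H4), we can choose $n$ so that in a $D_*$-hyperbolic graph, any edge path of length at most $2\Lambda n^2$ has a vertex within $R$ of each vertex of any geodesic with the same endpoints. These choices depend only on $\varepsilon$.

Fix $m$ and a large odd $M$. For large $\ell$, take $(G,S)$ from Corollary 2.5 with $n^2\le\ell/j<\Lambda n^2$. Put
$$L=\frac{\ell}{jn}\in[n,\Lambda n),\qquad z=\frac{6H\ell}{L},\qquad \sigma=\frac{\gamma-4\theta H}{6H}\ge\theta .$$
All terms $o(\ell)$ below are uniform in the group elements and subword lengths involved.

**A metric adapted to the distribution.** For $s\in S^{2n}$, let $N_t(s)$ be the number of words of length $t$ in $\mathcal L$ that represent $s$ in $G$. Define $N'_t(s)$ in the same way using the shortlex normal forms of $B$. Put
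$$f(s)=|S^{2n}|^{-1}+\sum_{t\le\ell}\bigl(e^{-2\beta t}N_t(s)^2+e^{-h_Bt}N'_t(s)\bigr).$$
Words equal in $G$ are equal in $B$, so $\sum_sf(s)=e^{o(\ell)}$. Let $p$ be the probability measure on $S^{2n}$ proportional to $f(s)+f(s^{-1})$. Then $p(s)\ge e^{-o(\ell)}f(s)$.

Give the generator $s$ the weight
$$\frac1z\Bigl(-\log p(s)+\frac{\theta H\ell}{L}\Bigr),$$
and let $|\cdot|$ be the resulting length on $G$. Since $\log|S^{2n}|\le4H\ell/L$, the weights lie in $[\theta/6,1]$ for large $\ell$. So the metric is $D$-controlled, and (5) gives
$$\operatorname{inj}(G)\ge\theta\iota_*/(12n). \tag{6}$$
Summing over all products of generators gives, for large $\ell$,
$$\sum_{g\in G}e^{-z|g|}\le\sum_{k\ge0}e^{-k\theta H\ell/L}\le2. \tag{7}$$

A word of length at most $\ell$ splits into at most $L$ subwords of length at most $2nj$. Each subword represents an element of $S^{2n}$. So the value $g$ of the word satisfies $|g|\le L$.

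If the word is a shortlex normal form of length $t\le\ell$, so are its subwords, with their own lengths. The term $N'$ in $f$ then gives
$$z|g|\le h_Bt+\theta H\ell+o(\ell). \tag{8}$$

**A pointwise estimate.** We show that, for large $\ell$ and all $g\in G$,
$$K\Pr(W_1\text{ represents }g)\le\exp\bigl(-z(|g|/2+\sigma L)-\theta H\ell\bigr). \tag{9}$$

Fix $g$. In the Cayley graph of $(G,S)$, fix a geodesic from each vertex to $g$. Take a word of $\mathcal L$ of length at most $\ell$ that represents $g$. Cutting it into blocks of length at most $j$ gives a path from $1$ to $g$ with at most $2Ln\le2\Lambda n^2$ edges.

Select vertices along this path, starting with $x_0=1$. If $d_S(x_i,g)\le n$, take the end of the path as $x_{i+1}$ and stop. Otherwise consider the vertex at distance $n$ from $x_i$ on the fixed geodesic $[x_i,g]$, and let $x_{i+1}$ be a later vertex of the path within $R$ of it.

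Each $s_i=x_i^{-1}x_{i+1}$ belongs to $S^{2n}$. Each step except the last decreases the distance to $g$ by at least $n/2$, so there are at most $5L$ steps. For fixed $g$, the number of possible sequences $(x_i)$ is at most
$$|S|^{5LR}\le e^{\theta H\ell/4}.$$
The lengths $t_i$ of the corresponding subwords can be chosen in at most $(\ell+1)^{5L}=e^{o(\ell)}$ ways.

Given these data, the number of words is at most
$$\prod_iN_{t_i}(s_i)\le e^{\beta\ell+o(\ell)}\prod_ip(s_i)^{1/2}\le\exp\bigl(\beta\ell-z|g|/2+\tfrac52\theta H\ell+o(\ell)\bigr).$$
So for large $\ell$ the left side of (9) is at most $\exp(-z|g|/2-(\gamma-3\theta H)\ell)$. This is (9), because $z\sigma L=(\gamma-4\theta H)\ell$.

**Sparsity.** We bound the probability that the values of the $W_i$ are not $(\sigma,T,L)$-sparse.

Fix the entries $a_1,a_2,\dots$ of a code. The solutions $b$ of $b^{-1}a_ib=a_{i'}$ with $a_i\ne1$, if there are any, form a coset of a cyclic centralizer. At most
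$$\max\{M,\ 4TL/\operatorname{inj}(G)+1\}$$
of them have length at most $TL$. By (6), this is bounded independently of $\ell$.

Hence, given the $a$-entries, there are only $O(1)$ tuples $(g_1,\dots,g_t)$ with $1\le t\le T$ that can be expressed as in Definition 3.1. Consider such a tuple with
$$\sum|a_i|<\tfrac12\sum|g_i|+\sigma Lt .$$
By independence and (9), the probability that relators with $t$ distinct indices take these values is at most
$$\exp\bigl(-z\textstyle\sum|a_i|-\theta H\ell\bigr).$$
Sum over the at most $T$ entries $a_i$, using (7). Sparsity fails with probability $O(e^{-\theta H\ell})$.

**Conclusion.** Suppose that the relators are sparse. By Theorem 3.2 and (6), the pair $(\bar G,\bar U)$ is $M$-admissible and $T$-controlled, with
$$\operatorname{inj}(\bar G,\bar U)\ge T^{-1}\min\{1,\ \theta\iota_*/(12\Lambda n^2)\}.$$
These constants depend only on $\varepsilon$. Choose $M_0(\varepsilon)$ so that Corollary 2.5 applies and Corollary 2.4 applies with these constants. Then
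$$\bar G/\bar G^M=B/\langle\!\langle W_1,\dots,W_K\rangle\!\rangle$$
is infinite, and $\bar U$ embeds in it.

Let $b\ne1$ be as in the statement, and let $g\in G$ be the value of its normal form. Then $g\neq1$ and $g\in U$. By (8), for large $\ell$,
$$z|g|\le(2\gamma-19\theta H)\ell+o(\ell)\le(2\gamma-14\theta H)\ell=z(2\sigma-\theta)L .$$
So $g$ survives in $\bar G$ by Theorem 3.2. It survives in $\bar G/\bar G^M$ because $\bar U$ embeds. ∎

## 7. Proofs of the main theorems

**Proof of Theorem A.** For odd $M\ge665$, distinct cube-free reduced words represent distinct elements of $B$, and $B(2,M)$ has growth rate at least $2.9$ [Ad79, VI.2.15 and its proof].

Take a cube-free binary word, and replace its two symbols by arbitrary letters from two disjoint sets of $\lfloor m/2\rfloor$ generators. All the resulting words are cube-free. Since $B$ also maps onto $B(2,M)$, we get
$$h_B\ge\max\{1,\log\lfloor m/2\rfloor\}\ge H/3 .$$

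Apply Theorem 6.1 to the shortlex normal forms, with
$$\beta=h_B/2,\qquad \gamma=(1/2-d)h_B,\qquad \varepsilon=(1-2d-\kappa)/6 .$$
Then $\gamma\ge\varepsilon H$ and $2\gamma-\varepsilon H\ge\kappa h_B$. This proves the first assertion.

For the converse, we may assume $\kappa'<1$. Group the elements of $\Sigma(\ell)$ by the prefix of length $\lceil(1-\kappa'/2)\ell\rceil$ of their normal forms. There are $o(|\Sigma(\ell)|)$ groups, since $h_B>0$. For large $\ell$ we can thus find at least $|\Sigma(\ell)|/3$ disjoint pairs $\{g,g'\}$ with $0<|g^{-1}g'|_B\le\kappa'\ell$.

Since $K^2/|\Sigma(\ell)|\to\infty$, the birthday estimate shows that both elements of some pair are sampled with probability tending to $1$. Then $g^{-1}g'$ is killed. ∎

**Proof of Theorem B.** We may assume $\varepsilon<1$. Let $\mathcal L$ be the set of reduced words. Take two such words of length $t$ with equal values in $B$, and delete their longest common suffix. If $u$ and $v$ remain, then $uv^{-1}$ is reduced and trivial in $B$. As in [KM, Lemma 8.3], the number of such pairs is therefore at most
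$$\sum_{i=0}^t2q^{t-i}Z_{2i}\le q^{2\eta t+o(t)} .$$

There are $q^{\ell+o(\ell)}$ cyclically reduced words of length $\ell$. Apply Theorem 6.1 with $\varepsilon/2$ in place of $\varepsilon$, and with
$$\beta=\eta\log q,\qquad \gamma=(1-\eta-d)\log q .$$
The result follows because $H/2\le\log q$ and $h_B\le\log q$. ∎

**Proof of Theorem C.** We use the following theorem of Coulon–Gruber and Coulon [CG, Co18], stated in [GM, Theorem 1.4].

*Let a group $\Delta$ act nonelementarily on a geodesic space with $\delta$-slim triangles, with every nontrivial element loxodromic. Suppose that whenever $d(x,y)\ge R$, at most $N$ elements move both $x$ and $y$ by at most $800\delta$. Then $\Delta/\Delta^M$ is infinite for every $M\ge M_0(\delta,R,N)$.*

Let $\Delta=\langle x_1,\dots,x_m\mid r_1,r_2,\dots\rangle$ be the random triangular group. It is nonelementary hyperbolic with probability tending to $1$; see [GM, §1]. Put $\sigma=1/2-d_0$, $T=T(3,\sigma)$ and $L=3T$.

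For fixed $t$ and $s$, the expected number of $t$-tuples of distinct indices whose relators involve at most $s$ generators is $O(m^{3dt+s-3t})$. So with probability tending to $1$, any $t\le T$ of the relators involve at least $3(1-d_0)t$ generators.

Let $G$ be the free group on letters $y_{i,k}$, where $i\le m$ and $k\le T$, and put $x_i=y_{i,1}\cdots y_{i,T}$. The relators have length $L$ in $G$.

Suppose that a code generates $t\le T$ relators. Let $Y$ be the set of letters appearing in its $a$-entries. The free factor $\langle Y\rangle$ is malnormal, so it contains the $b$-entries and hence the relators. The cost of the code is therefore at least
$$|Y|\ge3(1-d_0)tT=\tfrac12Lt+\sigma Lt .$$
Thus the relators are $(\sigma,T,L)$-sparse.

Apply Theorem 3.2 with exponent $1$. The group $\bar G=\Delta*F_{m(T-1)}$ is torsion-free hyperbolic, and $(\bar G,\bar U)$ is $T$-controlled with $\operatorname{inj}\ge1/(TL)$.

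If $d(x,y)>T(r+1)$, the elements moving both $x$ and $y$ by at most $r$ commute pairwise. They lie in one cyclic subgroup and have stable length at most $r$. So there are at most $2rTL+1$ of them.

The action of $\Delta$ on this Cayley graph therefore satisfies the quoted theorem, with constants depending only on $d_0$. ∎
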